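# A one-page proof that exponentially weighted Bergman projections are $L^p$-bounded only for $p=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čučković and Zeytuncu proved that on a smooth bounded complete Reinhardt domain with multi-radial defining function $\rho$, the Bergman projection for the weight $e^{1/\rho}$ is bounded on $L^p$ only for $p=2$. We give a short proof from the mean value property, Hölder's inequality and the subharmonicity of $\log|h|$ for holomorphic $h$. It uses no symmetry or pseudoconvexity, and so proves the theorem on every bounded $C^1$ domain in $\mathbb C^n$.

## 1. Statement and background

Let $\Omega\subset\mathbb C^n$, $n\ge1$, be a bounded domain. By a *defining function* we mean a continuous real function $\rho$ on a neighbourhood of $\overline\Omega$ such that $\Omega=\{\rho<0\}$ and $\rho$ is $C^1$ with nonzero gradient near $\partial\Omega$. Put
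$$
d=-\rho,\qquad \lambda=e^{1/\rho}=e^{-1/d},\qquad \langle f,g\rangle=\int_\Omega f\bar g\,\lambda\,dV,
$$
and write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega,\lambda\,dV)$. The weighted Bergman projection $B$ is the orthogonal projection of $L^2$ onto its closed subspace $A^2$ of holomorphic functions. It is *bounded on $L^p$* if there is a constant $C$ with $\|Bf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.

**Theorem.** *Let $\Omega\subset\mathbb C^n$ be a bounded domain with defining function $\rho$, and let $1\le p\le\infty$. Then $B$ is bounded on $L^p(\Omega,e^{1/\rho}dV)$ if and only if $p=2$.*

The main theorem of Čučković and Zeytuncu [3, Theorem 1] is the case where $\Omega$ is a smooth complete Reinhardt domain and $\rho$ is smooth and depends only on $|z_1|,\dots,|z_n|$. Their separate result on Sobolev spaces of the ball is not discussed here.

### Previous results

On the unit disc, Dostanić [4] discovered that radial exponential weights allow boundedness only for $p=2$. Zeytuncu [10] extended this to a class of smooth radial weights vanishing to infinite order; see also Constantin and Peláez [2].

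The proof in [3] first reduces the problem to the disc by integrating the kernel over slices. It then integrates the moments by parts arbitrarily many times, examines the signs of the high derivatives of the weight, and replaces the resulting integrals by log-convex truncations. Finally it estimates their second logarithmic derivatives.

For radial weights on the disc there is now a complete answer. Peláez and Rättyä [9] proved boundedness for all $1<p<\infty$ when the tail integrals of the weight are doubling. Li and Wang [7] recently proved that doubling is also necessary if $p\ne2$. Together with the reduction to the disc, this gives another proof of the theorem of [3]. Their argument starts from a reverse Hölder inequality for moments due to Dostanić [4, 5]. It uses a Peano kernel formula for the logarithm of the moments, a summation over scales, and a passage from moments to tails.

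All these arguments depend on rotational symmetry. Chen and Zeytuncu [1, §1] asked whether the projection for the weight $e^{-1/\delta}$, with $\delta$ a boundary distance function, can be bounded for some $p\ne2$ on other domains, such as convex domains or domains of finite type.

### What is new

The proof in Section 2 needs no reduction to the disc, no moments and no integration by parts, and it uses only one derivative of $\rho$. To my knowledge, the Theorem is also new for domains and weights without symmetry. It answers the question of [1] in the negative whenever $-\delta$ comes from a defining function. This includes the Euclidean distance on every bounded $C^2$ domain.

The idea is that for $p\neq2$, an $L^p$ bound gives an estimate for the Bergman kernel $K(z,w)$ that is not symmetric in $z$ and $w$. Since $|K|$ is symmetric, we get two estimates, and their minimum has a concave corner along $d(z)=d(w)$. Averaging across this corner makes $K(w,w)$ so small that $A^2$ would be finite dimensional.

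Section 2 is the whole proof. Section 3 is an independent half-page alternative for the Reinhardt case.

## 2. Proof of the Theorem

We use only the basic properties of the reproducing kernel $K$ of $A^2$, which hold for any positive continuous weight (see [8]). The function $K(\cdot,w)\in A^2$ is characterized by $\langle g,K(\cdot,w)\rangle=g(w)$ for all $g\in A^2$. The kernel is continuous, $K(w,z)=\overline{K(z,w)}$, and $K(w,w)=\sum_j|e_j(w)|^2$ for any orthonormal basis $(e_j)$. Since $A^2$ contains all polynomials,
$$
\int_\Omega K(w,w)\,\lambda(w)\,dV(w)=\dim A^2=\infty. \tag{1}
$$

As an orthogonal projection, $B$ is bounded on $L^2$. Suppose that it is bounded on $L^p$ for some $p\ne2$, with constant $C$. Let $1/p+1/q=1$ and
$$
\eta=\left|\frac1p-\frac12\right|\in\left(0,\frac12\right].
$$
We will contradict (1). All points below are close to $\partial\Omega$, and $o(1)$ denotes a quantity that tends to $0$ uniformly as they approach $\partial\Omega$.

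**Step 1: two estimates for the kernel.** Let $D_w$ be the ball with centre $w$ and radius $d(w)^2$. Since $d$ is Lipschitz near $\partial\Omega$, we have $d=(1+o(1))\,d(w)$ on $D_w$. In particular $D_w\subset\Omega$. Following a classical device (cf. Kerzman [6]), put
$$
f_w=\frac{\mathbf 1_{D_w}}{V(D_w)\,\lambda}.
$$
The mean value property gives $\langle g,f_w\rangle=g(w)$ for all $g\in A^2$. Hence $Bf_w=K(\cdot,w)$ and $K(z,w)=\langle Bf_w,f_z\rangle$.

Since $V(D_w)$ is a constant times $d(w)^{4n}$, we have
$$
\|f_w\|_1=1,\qquad \log\|f_w\|_\infty=\frac{1+o(1)}{d(w)}.
$$
By Hölder's inequality and the bound $\|f\|_r\le\|f\|_1^{1/r}\|f\|_\infty^{1-1/r}$,
$$
|K(z,w)|\le C\,\|f_w\|_p\,\|f_z\|_q\le C\,\|f_w\|_\infty^{1/q}\,\|f_z\|_\infty^{1/p}.
$$
The left side is symmetric in $z$ and $w$, so we may also exchange them on the right. Therefore
$$
\log|K(z,w)|\le(1+o(1))\left(\frac{s}{d(z)}+\frac{1-s}{d(w)}\right)
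\quad\text{for both values } s=\tfrac12\pm\eta. \tag{2}
$$

**Step 2: averaging over a circle.** Fix $\varepsilon=\eta/2\le1/4$. Regard the real gradient $\nabla d(w)$ as a vector in $\mathbb C^n$, and consider the complex disc
$$
z(\zeta)=w+\zeta\,d(w)\,\frac{\nabla d(w)}{|\nabla d(w)|^2},\qquad \zeta\in\mathbb C,\ |\zeta|\le\varepsilon.
$$
Write $x=\operatorname{Re}\zeta$. Near $\partial\Omega$ the gradient is uniformly continuous and bounded away from zero, so the first-order Taylor formula gives
$$
d(z(\zeta))=(1+x+o(1))\,d(w),
$$
uniformly in $\zeta$. In particular the closed disc lies in $\Omega$.

Insert this in (2), and use $\frac1{1+x}\le1-x+2x^2$ for $|x|\le\frac12$. We obtain
$$
d(w)\log|K(z(\zeta),w)|
\le\min_{s=\frac12\pm\eta}\,(1-sx+2x^2)+o(1)
=1-\frac x2-\eta|x|+2x^2+o(1).
$$
On the circle $|\zeta|=\varepsilon$, the means of $x$, $|x|$ and $x^2$ are $0$, $2\varepsilon/\pi$ and $\varepsilon^2/2$. The function $\zeta\mapsto K(z(\zeta),w)$ is holomorphic, so the logarithm of its modulus is subharmonic. Averaging over the circle and recalling that $\eta=2\varepsilon$, we get
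$$
d(w)\log K(w,w)\le1-\left(\frac4\pi-1\right)\varepsilon^2+o(1). \tag{3}
$$

**Step 3: the contradiction.** Since $\pi<4$, the right side of (3) is less than $1$ for all $w$ sufficiently near $\partial\Omega$. For these $w$ we have $K(w,w)\lambda(w)\le1$. The remaining points lie in a compact subset of $\Omega$, where $K(w,w)\lambda(w)$ is bounded by continuity. As $\Omega$ has finite volume, the integral in (1) is finite, a contradiction. $\blacksquare$

**Remark.** The same proof applies to every positive continuous weight with $\log\lambda=-(c+o(1))\,d^{-\alpha}$, where $c,\alpha>0$. Replace $1/d$ by $c\,d^{-\alpha}$ and use $(1+x)^{-\alpha}=1-\alpha x+O(x^2)$. The right side of (3) becomes $1-2\alpha\eta\varepsilon/\pi+O(\varepsilon^2)+o(1)$. For a small fixed $\varepsilon$, this stays below a constant less than $1$ near the boundary, and Step 3 applies. This covers Dostanić's weights in [4].

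## 3. An alternative for Reinhardt domains

In the setting of [3], the moment method can also be made very short. It is enough to look at the minimum of a single function, and no derivatives of the moments are needed.

Let $\Omega$ be complete Reinhardt and $\rho$ multi-radial, so that the monomials form an orthogonal basis of $A^2$. After a dilation, $\sup_\Omega|z_1|=1$. The function
$$
M(x)=\int_\Omega|z_1|^x\lambda\,dV,\qquad x\ge1,
$$
is positive, continuous and decreasing. With $u=1-|z_1|$, we have $d(z)\le L\operatorname{dist}(z,\partial\Omega)\le Lu$ for some constant $L$. Hence $|z_1|^x\lambda\le e^{-xu-1/(Lu)}\le e^{-2\sqrt{x/L}}$, and so
$$
\lim_{x\to\infty}x^NM(x)=0\quad\text{for every }N. \tag{4}
$$

Suppose that $B$ is bounded on $L^p$ with constant $C$, where $1<p<\infty$ and $p\ne2$. We first recall Dostanić's inequality, using the same test functions as [7]. For an integer $m\ge1$, the bounded function $f=z_1^m|z_1|^{(q-2)m}$ is orthogonal to every monomial except $z_1^m$. Thus
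$$
Bf=\frac{M(qm)}{M(2m)}\,z_1^m,\qquad \|f\|_p=M(qm)^{1/p},
$$
and $\|Bf\|_p\le C\|f\|_p$ reads
$$
M(pm)^{1/p}M(qm)^{1/q}\le C\,M(2m). \tag{5}
$$

Since $p\neq q$, the weighted arithmetic–geometric mean inequality gives $\theta:=\frac12p^{1/p}q^{1/q}<1$. Fix $N\ge2$ with $4e^2C\theta^N<1$. For $1<t\le2$, put
$$
F(x)=x^N\,t^x\,M(x).
$$
Because $t|z_1|>1$ on a set of positive measure, $F(x)\to\infty$ as $x\to\infty$. So $F$ attains its minimum over $[1,\infty)$ at some $x_0$.

If $x_0\ge N$, choose an integer $m$ with $x_0\le2m<x_0+2$. Then $F(2m)\le(1+2/N)^Nt^2F(x_0)\le4e^2F(x_0)$. Minimality and (5) give
$$
F(x_0)\le F(pm)^{1/p}F(qm)^{1/q}\le C\theta^NF(2m)<F(x_0),
$$
which is absurd. Hence $x_0<N$, and $F(x)\ge F(x_0)\ge M(N)$ for all $x\ge1$. Letting $t\downarrow1$ gives $x^NM(x)\ge M(N)>0$ for all $x\geq1$, contradicting (4). $\blacksquare$
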